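\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bs}{{\bf S}}
\newcommand{\bb}{{\bf B}}
\newcommand{\SP}{{\bf SP}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\centerline{\Large\bf A POLYNOMIAL BARRIER TO STRONG}
\smallskip
\centerline{\Large\bf APPROXIMATION ON A SPIDER}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\newline
The excursions of a centered random walk are placed independently on the legs
of a spider with at least three legs. We prove that if the walk can jump over
the body, then, under mild conditions on its steps, the error of every coupling
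with the Brownian spider grows at least like a power of $n$. Thus the
Koml\'os--Major--Tusn\'ady theorem does not extend to the spider, even for
Gaussian steps. The cause is a property of the Brownian spider itself: there is
a nontrivial set of paths whose $\delta$-boundary has probability
$O(\delta^{a})$ with $a>1$. It follows that the Brownian spider is not a
Lipschitz image of Brownian motion, whether or not the map is allowed to look
into the future.

\section{Introduction}

In 1978 Walsh \cite{W} described a diffusion that behaves like Brownian motion
along a ray and draws a fresh ray for each excursion from the origin. With
finitely many rays, or legs, it is known as the Brownian spider. Barlow, Pitman
and Yor \cite{BPY} developed its theory and asked whether its filtration is
Brownian. For two legs the process is skew Brownian motion, and the answer is
yes by Harrison and Shepp \cite{HS}. Tsirelson \cite{T} proved that for three or
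more legs the answer is no; see also Barlow et al.\ \cite{BEKSY}. This
obstruction concerns constructions that do not anticipate.

Weak convergence of random walks to the Brownian spider was proved by Hajri
\cite{H} for simple walks and by Pavlyukevich and Pilipenko \cite{PP} for
perturbed walks with general steps; see the survey of Pilipenko \cite{P}.
Cs\'aki, Cs\"org\H{o}, F\"oldes and R\'ev\'esz \cite{CCFR} used the Skorokhod
embedding to obtain a strong approximation of the simple walk, with an error of
order $n^{1/4}$ up to logarithms. They treated local and occupation times in
\cite{CCFR2}. Anagnostakis \cite{A} gave upper bounds in Wasserstein distance
for Markov chain approximations on metric graphs.

On the line, Koml\'os, Major and Tusn\'ady \cite{KMT} replaced $n^{1/4}$ by
$\log n$ for every step distribution with an exponential moment. Their
construction anticipates, so Tsirelson's theorem does not speak against it, and
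one might expect the same result on the spider. We show that it is false there.
We know of no earlier lower bound for this problem beyond the order $\log n$
that is familiar from the line.

We now fix the definitions. The spider $\SP(N)$ consists of the points $v(r,j)$,
$r\ge0$, $j=1,\ldots,N$, where all the points $v(0,j)$ are identified with the
body ${\bf 0}$. We write $|x-y|$ for distance along the legs, $|x|=|x-{\bf 0}|$
for the height, and $a\,v(r,j)=v(ar,j)$. Throughout,
$$N\ge3,\qquad p_1,\ldots,p_N>0,\qquad p_1+\cdots+p_N=1 .$$
Let $W$ be a standard Brownian motion. Give its excursions independent labels
with distribution $(p_j)$, and put $\bb(t)=v(|W(t)|,j)$ during an excursion
labelled $j$. This is the Brownian spider. It is a Feller process, symmetric with
respect to the measure $\nu$ that equals $p_j\,dr$ on leg $j$. It starts from
the body unless we write $P_x$ or $E_x$. The density of $\bb(t)$ with respect to
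$\nu$ is then at most $t^{-1/2}$.

The walk is built in the same way. Let $S(n)=\xi_1+\cdots+\xi_n$, where the
$\xi_i$ are independent copies of a variable $\xi$ with mean $0$ and variance
$\sigma^2\in(0,\infty)$. Call $k$ a {\it passage time} if $S(k)=0$ or
$S(k-1)S(k)<0$. Let $0=\tau_0<\tau_1<\cdots$ be these times. Give the excursion
intervals $[\tau_{i-1},\tau_i)$ independent labels $\kappa_i$ with distribution
$(p_j)$, independent of $S$, and put
$$\bs_k=v(|S(k)|,\kappa_i),\qquad \tau_{i-1}\le k<\tau_i .$$
For steps $\pm1$ this is the spider walk of \cite{CCFR}. When $\bs$ and $\bb$
are defined on one probability space, the error of the coupling is
$$\Delta_n=\max_{k\le n}|\bs_k-\sigma\bb(k)| .$$
The letter $C$ denotes constants that may change from line to line. They may
depend on $(p_j)$, on the law of $\xi$ and on fixed exponents.

In Section 2 we state the polynomial lower bound for $\Delta_n$ and prove a
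polynomial upper bound. Section 3 contains the main tool, a rule for reading the
leg of a Brownian spider that is insensitive, to first order, to uniform
perturbations of the path. In Section 4 we deduce that the law of the Brownian
spider has no isoperimetric inequality of Gaussian type. Section 5 uses the same
rule to tell the walk from the Brownian spider, which proves the lower bound.

\section{Strong approximations}

We first recall the result on the line, and the result of \cite{CCFR} on the
spider.

\begin{thm} {\rm \cite{KMT}}
If $Ee^{t|\xi|}<\infty$ for some $t>0$, then $S$ and $W$ can be constructed on
one probability space so that $|S(n)-\sigma W(n)|=O(\log n)$ a.s.
\end{thm}

\begin{thm} {\rm \cite{CCFR}}
If $P(\xi=\pm1)=1/2$, then there is a coupling for which
$\Delta_n=O((n\log\log n)^{1/4}(\log n)^{1/2})$ a.s.
\end{thm}

Our results involve an explicit exponent. Since $N\ge3$,
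\begin{equation}\label{key}
\frac{\sum_{j\ne i}p_j^2}{(1-p_i)^2}<1\qquad\mbox{for every }i .
\end{equation}
We may therefore fix $\eta\in(0,1]$ so small that
$$\beta:=\max_i\, d_i^2\sum_{j\ne i}p_j^2<1,\qquad\mbox{where}\quad
d_i:=\frac1{1-p_i}+2\eta .$$
Put
\begin{equation}\label{const}
c_j=\frac2{1-p_j},\qquad c=\max_jc_j,\qquad
\rho=\frac{\eta\min_jp_j}{(5c+7)(c+3)},\qquad
\gamma=\frac{\log\beta}{\log\rho}.
\end{equation}
Then $0<\gamma<1$, because $\beta\ge1/(N-1)>\rho$. For three equally likely legs
the choice $\eta=1/8$ gives $\gamma>1/25$. For $N$ equally likely legs, with $N$
large, the choice $\eta=1$ gives $\gamma\to1$ as $N\to\infty$.

We assume the following about the steps.

\medskip\noindent
{\bf (A)} {\it $E\xi^4<\infty$, and one of two cases holds. Either $\xi$ has a
bounded density, or $\xi$ is integer valued, its possible values generate the
group $\mathbb Z$, and $P(|\xi|\ge2)>0$.}

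\medskip
Our main result is the following.

\begin{thm}\label{main}
Assume {\rm (A)} and let $0<\alpha<\gamma/(12(1+\gamma))$. There are $\ep>0$ and
$C<\infty$ such that, for every coupling of $\bs$ and $\bb$ and every $n$,
$$P(\Delta_n\le n^\alpha)\le Cn^{-\ep}.$$
Moreover, for every coupling,
$$\lim_{n\to\infty}\frac{\Delta_n}{n^\alpha}=\infty\quad a.s.$$
\end{thm}

Up to scaling, the only integer valued steps with four moments that (A) leaves
out are the nearest neighbour ones. The theorem includes standard normal steps.
For these, the heights of $\bs_k$ and $\bb(k)$ can be made exactly equal for all
$k$, so the obstruction lies entirely in the choice of legs. The proof is given
in Section 5.

The next statement shows that the walk does converge to the Brownian spider,
and at a polynomial rate.

\begin{thm}
Suppose that $Ee^{t|\xi|}<\infty$ for some $t>0$, and let $0<\ep<1/4$. For each
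$n$ there is a coupling such that $P(\Delta_n>n^{1/4+\ep})\to0$ as $n\to\infty$.
\end{thm}

\pf{Proof}
By Theorem 2.1 we may assume that, with probability tending to one,
$|S([t])/\sigma-W(t)|\le D:=(\log n)^2$ for all $t\le n$. Put $b=n^{1/4+\ep/2}$.
By the downcrossing inequality, the expected number of descents of $|W|$ from
$b$ to $2D$ before time $n$ is $O(\sqrt n/b)$. After a descent to $\pm2D$, the
probability that $W$ returns to $\pm b$ before reaching $\mp2D$ is at most
$4D/b$. Since $D\sqrt n/b^2\to0$, with probability tending to one no such return
occurs.

On these two events, take $t<t'\le n$ with $|W(t)|\ge b$ and $|W(t')|\ge b$.
Either $|W|>2D$ on $[t,t']$, or $W$ takes both values $\pm2D$ there. Hence $t$
and $t'$ lie in one excursion of $W$ if and only if they lie in one excursion of
$S$. This pairs the excursions of the two processes that meet
$\{t\le n:|W(t)|\ge b\}$. Give paired excursions the same label, and label
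independently otherwise. The pairing depends only on $S$ and $W$, so both
spiders have the right laws. On the two events,
$\Delta_n\le\sigma(2b+D)$. $\Box$

\section{Stable labels}

Two paths within distance $\delta$ of each other are on the same leg whenever
one of them is higher than $\delta$. Below that height the legs may differ, and
this region has $\nu$-measure $\delta$. We shall read the leg from a whole
stretch of the path, by a rule that can be misled only on a set of measure
$O(\delta^{1+\gamma})$.

The rule assigns a stretch to leg $j$ unless some shorter stretch inside it is
assigned to another leg. The idea is as follows. To first order, a small
perturbation can only join or separate two neighbouring excursions on the same
leg. Such a change affects the decision about leg $i$ at the next scale only if
both excursions are off leg $i$. Given that they are, they share a leg with
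probability (\ref{key}), and so errors shrink geometrically from scale to scale.
Recursive rules with small influences are familiar for Boolean functions, cf.\
Ben-Or and Linial \cite{BL}.

Fix $\theta>0$ and put
$$q=\rho^2,\qquad\theta_k=\theta\rho^{-k},\qquad\lambda_k=\theta_k^2/2,
\qquad\delta_k=q/\theta_k .$$
Let $\Pi_0\subset\Pi_1\subset\cdots$ be Poisson processes on $(0,\infty)$,
independent of everything else. The process $\Pi_k$ has rate $\lambda_k$ and is
obtained from $\Pi_{k+1}$ by keeping each point with probability $q$. The points
of $\Pi_k$ cut $[0,\infty)$ into {\it $k$-blocks}, closed on the left. Each
$k$-block is a union of $(k+1)$-blocks, its {\it children}.

Fix a {\it depth} $K\ge0$ and write $\delta=\delta_K$. Let
$J:[0,\infty)\to\{1,\ldots,N\}$ be any function. For a $K$-block $Q$ with left
endpoint $t$, put $\cE(Q)=\{J(t)\}$. For $k$-blocks with $k<K$, put
\begin{equation}\label{rule}
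\cE(Q)=\{j:\ \cE(Q')\subset\{j\}\mbox{ for every child $Q'$ of }Q\}.
\end{equation}
On a $0$-block $Q$ define $\widehat J=j$ if $\cE(Q)=\{j\}$, and $\widehat J=1$
if $\cE(Q)$ is not a singleton.

Now let $y$ be a continuous path on the spider. A block is {\it clean on leg
$j$} if $y$ stays on leg $j$, above height $\delta$, throughout its closure. For
a $K$-block put $\cE^-(Q)=\cE^+(Q)=\{j\}$ if it is clean on leg $j$. If it is
not clean on any leg, put $\cE^-(Q)=\emptyset$ and $\cE^+(Q)=\{1,\ldots,N\}$.
For $k<K$, compute $\cE^+(Q)$ by (\ref{rule}) from the sets $\cE^-(Q')$, and
$\cE^-(Q)$ from the sets $\cE^+(Q')$. A block is {\it stable} if
$\cE^-(Q)=\cE^+(Q)$.

The rule (\ref{rule}) reverses inclusions. Induction from level $K$ up to level
$0$ therefore gives the following facts.

\begin{lemma}\label{facts}
{\rm (i)} On a $0$-block, $\widehat J$ depends only on the restriction of $J$ to
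that block, and $\widehat J=j$ if this restriction is identically $j$.

{\rm (ii)} We always have $\cE^-(Q)\subset\cE^+(Q)$. Both sets equal $\{j\}$ if
$Q$ is clean on leg $j$.

{\rm (iii)} Suppose that $J(t)$ is the leg of $y(t)$ for every $t\in Q$ with
$|y(t)|>\delta$. Then $\cE^-(Q)\subset\cE(Q)\subset\cE^+(Q)$. In particular, on
a stable $0$-block all such functions $J$ have the same $\widehat J$.
\end{lemma}

\begin{thm}\label{stable}
For the path $y=\bb$, and with $C$ independent of $\theta$ and $K$,
$$\int P_x(\mbox{the first $0$-block is not stable})\,\nu(dx)
\le C\,\delta\,(\theta\delta)^\gamma .$$
\end{thm}

\pf{Proof}
Let $Q$ be the first $k$-block and $\zeta_k$ its length, which is exponential
with rate $\lambda_k$. For functions $\varphi\ge0$ define
\begin{align*}
A_j^k\varphi(x)&=E_x\big[\varphi(\bb(\zeta_k));\ j\in\cE^+(Q)\setminus\cE^-(Q)\big],\\
T_j^k\varphi(x)&=E_x\big[\varphi(\bb(\zeta_k));\ Q\mbox{ is not clean on any leg other than }j\big],
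\end{align*}
and put
$$\widetilde A_j^k=\sum_{i\ne j}A_i^k,\qquad
U_j^k=\sum_{a\ge0}(1-q)^a(T_j^k)^a .$$
By reversibility, $T_j^k$ and $U_j^k$ are symmetric for
$\langle\varphi,\psi\rangle=\int\varphi\psi\,d\nu$.

Suppose that $j\in\cE^+(Q)\setminus\cE^-(Q)$ for a $(k-1)$-block $Q$. Then
$\cE^-(Q')\subset\{j\}$ for all its children. By Lemma \ref{facts}(ii), no child
is clean on a leg other than $j$. Moreover, some child has
$i\in\cE^+(Q')\setminus\cE^-(Q')$ for some $i\ne j$. There are $a+1+b$ children
with probability $q(1-q)^{a+b}$, and given their number they are independent
$k$-blocks. Summing over the position of the exceptional child and using the
Markov property, we get
\begin{equation}\label{rec}
A_j^{k-1}\le q\,U_j^k\,\widetilde A_j^k\,U_j^k,\qquad 1\le k\le K .
\end{equation}

We test this inequality against the following functions. Let
$$f_j(v(r,l))=\begin{cases}c_j+r/p_j,&l=j,\\ c_je^{-r},&l\ne j,\end{cases}$$
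and
$$F_j(x)=f_j(x)+\eta(1+|x|),\qquad F_j^k(x)=\theta_k^{-1}F_j(\theta_kx).$$

\begin{lemma}\label{super}
For $i\ne j$ and $1\le k\le K$ we have $\;qU_j^kF_i^{k-1}\le p_jd_i\,F_j^k$.
\end{lemma}

Granting the lemma for the moment, put
$w_j^k=\lambda_k\langle F_j^k,\widetilde A_j^kF_j^k\rangle$. Since
$\lambda_{k-1}=q\lambda_k$, the inequality (\ref{rec}) and the symmetry of
$U_j^k$ give
$$w_i^{k-1}\le\lambda_k\sum_{j\ne i}
\big\langle qU_j^kF_i^{k-1},\,\widetilde A_j^k\,qU_j^kF_i^{k-1}\big\rangle
\le d_i^2\sum_{j\ne i}p_j^2\,w_j^k\le\beta\max_jw_j^k .$$
A $K$-block started at $x$ fails to be clean with probability
$\exp(-(\theta_K|x|-q)^+)$. Given that it fails, the mean of
$F_j^K(\bb(\zeta_K))$ is at most $C/\theta_K$, by the strong Markov property at
the first time the height is at most $\delta$. Hence
$w_j^K\le C/\theta_K\le C\delta$, and
$$w_j^0\le C\delta\beta^K=C\delta\rho^{\gamma K}\le C\delta(\theta\delta)^\gamma .$$
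Finally $F_j^0\ge\eta/\theta$, so that
$w_j^0\ge\frac12\eta^2\langle1,\widetilde A_j^01\rangle$. Summing over $j$ proves
the theorem. $\Box$

\pf{Proof of Lemma \ref{super}}
We use some elementary formulas. Let $\zeta$ be an independent exponential time
with rate $a^2/2$, and let $H$ be the hitting time of the body. If $|x|=r$, then
\begin{equation}\label{elem}
\begin{gathered}
P_x(H<\zeta)=e^{-ar},\qquad E_x[\,|\bb(\zeta)|;\,\zeta<H]=r,\\
E_x[e^{-a|\bb(\zeta)|};\,\zeta<H]=\tfrac12\,ar\,e^{-ar}.
\end{gathered}
\end{equation}
From the body, $\bb(\zeta)$ has density $ae^{-a|x|}$ with respect to $\nu$.

By scaling we may take $\theta_k=1$. Then $\theta_{k-1}=\rho$ and $\delta\le q$.
Put
$$\Phi(x)=F_i(\rho x),\qquad V=qU_j^k\Phi,\qquad\overline V=T_j^kV,\qquad
z=\overline V({\bf 0}).$$
We have to show that $V\le\rho p_jd_iF_j$. Note that
$V=q\Phi+(1-q)\overline V$. Also, $\overline V(x)$ is the expectation of
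$\Phi(\bb(\zeta_{k-1}))$ on the event that no child of the first $(k-1)$-block
is clean on a leg other than $j$. As $\rho\le p_i$ and $\eta\le1$, the formulas
above show that both $\Phi(x)$ and $E_x\Phi(\bb(\zeta_{k-1}))$ are at most
$c+3+2|x|$. Thus, with $C_0=c+3$,
\begin{equation}\label{crude}
\Phi(x),\ V(x)\le C_0(1+|x|).
\end{equation}

On leg $j$ we have $\Phi(v(r,j))=c_ie^{-\rho r}+\eta(1+\rho r)$. A child that
contains a visit to the body is not clean. Hence the strong Markov property at
$H$, the lack of memory of the Poisson processes and (\ref{elem}) give
\begin{equation}\label{onj}
\overline V(v(r,j))=\tfrac12c_i\rho re^{-\rho r}+\eta(1-e^{-\rho r}+\rho r)
+e^{-\rho r}z\le\rho d_ir+z .
\end{equation}

Next let $l\ne j$. If $r\le\delta$, the first child is not clean, and
(\ref{elem}) and (\ref{crude}) give
$$\overline V(v(r,l))=E_{v(r,l)}V(\bb(\zeta_k))\le2C_0\delta+e^{-r}z .$$
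If $r>\delta$, the path must descend to height $\delta$ during the first child,
so $\overline V(v(r,l))=e^{-(r-\delta)}\overline V(v(\delta,l))$. In both cases
\begin{equation}\label{offj}
\overline V(v(r,l))\le e^{-r}(z+6C_0q).
\end{equation}

Inserting (\ref{crude})--(\ref{offj}) in $z=\int e^{-|x|}V(x)\,\nu(dx)$, we obtain
$$z\le2C_0q+p_j(\rho d_i+z)+\frac{1-p_j}2\,(z+6C_0q).$$
Consequently $z\le c_j(\rho p_jd_i+5C_0q)$. Returning to (\ref{onj}) and
(\ref{offj}), and adding the term $q\Phi$, we arrive at
$$V(x)\le\rho p_jd_i\,f_j(x)+(5c+7)C_0\,q\,(1+|x|).$$
By (\ref{const}), $(5c+7)C_0q=\rho\eta\min_lp_l\le\rho p_jd_i\eta$, and the lemma
follows. $\Box$

\section{Boundaries of sets of paths}

Let ${\cal C}$ be the space of continuous paths $[0,1]\to\SP(N)$, with the
uniform distance $\|y-y'\|$. For $\cA\subset{\cal C}$, let $\partial_\delta\cA$
be the set of paths whose distances from $\cA$ and from its complement are both
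at most $\delta$. A Borel set $\cA$ is {\it nontrivial} if $0<P(\bb\in\cA)<1$.

For Brownian motion on the line, the $\delta$-boundary of a nontrivial set has
probability at least a constant times $\delta$. This follows from the Gaussian
isoperimetric inequality, which we quote from Borell \cite{B}.

\begin{thm}\label{borell}
Let ${\cal W}$ be a centered Gaussian measure on a separable Banach space, and
let $H_1$ be the unit ball of its Cameron--Martin norm $|\cdot|_H$. If $A$ is a
Borel set with ${\cal W}(A)=P(W(1)\le a)$, then
${\cal W}(A+rH_1)\ge P(W(1)\le a+r)$ for all $r>0$.
\end{thm}

With three legs the situation is different.

\begin{thm}\label{iso}
{\rm (i)} For every $\gamma'<\gamma$ there is a nontrivial set $\cA$ such that
$$P(\bb\in\partial_\delta\cA)=O(\delta^{1+\gamma'})\qquad\mbox{as }\delta\to0 .$$
{\rm (ii)} For every nontrivial set $\cA$,
$$\liminf_{\delta\to0}\ \delta^{-2}\log(1/\delta)\,P(\bb\in\partial_\delta\cA)>0 .$$
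\end{thm}

In particular, for equally likely legs the best exponent in (i) tends to $2$ as
$N\to\infty$.

\pf{Proof}
(i) Take $\theta=1$, and start the blocks of Section 3 at time $1/2$. Let $Q$ be
the first $0$-block. The density of $\bb(1/2)$ is bounded, so by Theorem
\ref{stable}
$$\sum_K\delta_K^{-1-\gamma'}P(Q\mbox{ is not stable at depth }K)<\infty .$$
We may therefore fix a realization of the Poisson processes for which
$Q\subset[1/2,1)$ and the corresponding sum of conditional probabilities is
finite. Write $\cE_K^\pm(y)$ for the sets $\cE^\pm(Q)$ computed at depth $K$
from the path $y$.

Suppose that $\|y-y'\|\le\delta_K/2$. A $K$-block that is clean for $y$ at height
$\delta_K$ is clean for $y'$ at height $\delta_{K+1}$, on the same leg. By Lemma
\ref{facts}(ii) and induction over the levels,
\begin{equation}\label{nest}
\cE_K^-(y)\subset\cE_{K+1}^-(y')\subset\cE_{K+1}^+(y')\subset\cE_K^+(y).
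\end{equation}
Put
$$\cA_K=\{y:1\in\cE_K^-(y)\},\qquad\cA_K'=\{y:1\notin\cE_K^+(y)\},\qquad
\cA=\bigcup_K\cA_K .$$
The sets $\cA_K$ and $\cA_K'$ are disjoint, and by (\ref{nest}) they increase
with $K$. Thus $\cA$ meets none of the $\cA_K'$. By (\ref{nest}) again, the ball
of radius $\delta_K/2$ about a point of $\cA_K$ lies in $\cA$, and the same ball
about a point of $\cA_K'$ lies outside $\cA$. So, for $\delta<\delta_K/2$, the
block $Q$ is unstable at depth $K$ for every path in $\partial_\delta\cA$. As
$\delta_{K+1}=\rho\delta_K$, this gives the stated bound.

A path that stays above height $\delta_0$ during $[1/2,1]$ belongs to $\cA_0$ if
it is on leg $1$, and to $\cA_0'$ if it is on leg $2$. Hence $\cA$ is nontrivial.

(ii) The processes $\bb^s(t)=e^{s/2}\bb(e^{-s}t)$, $s\ge0$, form a stationary
family with the law of $\bb$. The path $\bb^s$ on $[0,1]$ is determined by $\bb$
on $[0,e^{-s}]$. By Blumenthal's zero--one law there is thus an $s_0>0$ with
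$$a:=P\big(1_\cA(\bb)\ne1_\cA(\bb^{s_0})\big)>0 .$$
Put $s=s_0/M$ for a large integer $M$. By stationarity,
$$a/M\le P\big(1_\cA(\bb)\ne1_\cA(\bb^{s})\big)
\le P(\bb\in\partial_\delta\cA)+P(\|\bb^s-\bb\|>\delta).$$
The usual bound on the Brownian modulus of continuity shows that the last term
is at most $Cs^{-1}\exp(-\delta^2/(Cs))$. This is $o(1/M)$ if $M$ is the integer
part of a sufficiently large multiple of $\delta^{-2}\log(1/\delta)$. $\Box$

\begin{corollary}
Let ${\cal W}$ be as in Theorem \ref{borell}, for instance Wiener measure in any
dimension. No Borel map $\Theta$ into ${\cal C}$ carries ${\cal W}$ to the law of
$\bb$ and satisfies, for some $L<\infty$ and all $w$ and $h$,
$$\|\Theta(w+h)-\Theta(w)\|\le L|h|_H .$$
In particular, the Brownian spider is not the image of a Brownian motion under a
map that is Lipschitz for the uniform distances.
\end{corollary}

\pf{Proof}
Take $\cA$ from Theorem \ref{iso}(i) with $\gamma'>0$, and put
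$A=\Theta^{-1}(\cA)$. The map $\Theta$ sends $(A+rH_1)\setminus A$ into
$\partial_{Lr}\cA$. The measure of this set is therefore $o(r)$, contrary to
Theorem \ref{borell}. The last assertion follows because the Cameron--Martin
norm dominates the uniform norm. $\Box$

\medskip
Unlike Tsirelson's theorem, this corollary places no restriction on
anticipation. It imposes a regularity condition instead.

\section{Passages through the body}

The proof of Theorem \ref{main} rests on a difference between the two sets of
passage times. For Brownian motion, the measure of the starting points that lead
to a zero within time $r$ is exactly proportional to $\sqrt r$. For the walk
there is a constant correction. We show that this correction can be detected
from the labels $\widehat J$, and that Theorem \ref{stable} prevents a close
coupling from hiding it.

We treat two cases together. In the {\it walk case}, $S$ satisfies (A), $\cZ$ is
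its set of passage times, and $J(t)=\kappa_i$ on $[\tau_{i-1},\tau_i)$. In the
{\it Brownian case}, $S=W$, $\xi=W(1)$, $\sigma=1$, $\cZ$ is the zero set of
$W$, and $J(t)$ is the label of the current excursion, with $J=1$ on $\cZ$. We
write $dx$ for counting measure on $\mathbb Z$ when $\xi$ is integer valued, and
for Lebesgue measure otherwise. Here $P_x$ refers to $S$ started at $x$. We use
two standard estimates:
\begin{gather}
\mbox{the density of $S(k)$ with respect to $dx$ is at most }Ck^{-1/2},
\quad k\ge1,\label{llt}\\
P_x(\cZ\cap(0,r]=\emptyset)\le C(1+|x|)\,r^{-1/2},\quad r\ge1 .\label{ruin}
\end{gather}
See Petrov \cite[Chapter VII]{Pe} and Lawler and Limic \cite[Section 5.1]{LL}.

Let $G$ be independent of $S$, with $P(G=k)=\mu(1-\mu)^{k-1}$ for $k\ge1$, and put
$$\phi_\mu(x)=P_x(\cZ\cap(0,G]\ne\emptyset).$$
For $x>0$ this is the probability that $\min_{t\le G}S(t)\le-x$ when $S$ starts
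from $0$. For $x<0$ the maximum takes the place of the minimum. Doob's
inequality therefore gives
\begin{equation}\label{mom}
\int\phi_\mu\,dx\le C\mu^{-1/2},\qquad\int|x|\,\phi_\mu\,dx\le C\mu^{-1}.
\end{equation}
We also need the bounded function
$$u(x)=E|x+\xi|-|x|\ge0 .$$

\begin{lemma}\label{defect}
As $\mu\to0$, in the Brownian case $\int\phi_\mu\,dx=\sqrt{2/\mu}+O(\sqrt\mu)$.
In the walk case there is a constant $m<0$ such that
$$\int\phi_\mu\,dx=\sigma\sqrt{2/\mu}+m+o(1).$$
\end{lemma}

The constant $m$ is of the kind that appears in Siegmund's corrected diffusion
approximations \cite{S}.

\pf{Proof}
The integral of $\phi_\mu$ over $x\ne0$ is the expected length of the range,
$E(\max_{t\le G}S(t)-\min_{t\le G}S(t))$. In the Brownian case this equals
$E\sqrt{8G/\pi}=\sqrt{2/\mu}+O(\sqrt\mu)$.

In the walk case we use Kac's formula \cite{K},
$E\max_{k\le r}S(k)=\sum_{k\le r}ES(k)^+/k$. It shows that the expected length
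of the range is $R/(1-\mu)$, where
$$R=\sum_{k\ge1}\frac{(1-\mu)^k}k\,E|S(k)| .$$
For integer steps let $\psi(t)=2(1-\cos t)$ and let $t$ range over $[-\pi,\pi]$.
Otherwise let $\psi(t)=t^2$ and let $t$ range over $\mathbb R$. Put
$$\chi(t)=Ee^{it\xi},\qquad\omega(t)=\frac{2(1-\chi(t))}{\sigma^2\psi(t)} .$$
The second difference, or second derivative, of $u$ is twice the law of $-\xi$
minus twice the unit mass at $0$. Hence
$\int e^{-itx}u(x)\,dx=\sigma^2\omega(t)$. So $u/\sigma^2$ is a probability
density, and it has a finite second moment because $E\xi^4<\infty$. It is not
concentrated at one point: for integer steps $u(0)>0$, and $u(1)+u(-1)>0$ because
$P(|\xi|\ge2)>0$. Thus $|\omega(t)|<1$ for $t\ne0$. By (A),
\begin{equation}\label{chi}
1-{\rm Re}\,\chi(t)\ge\min(t^2,1)/C .
\end{equation}
Together with $1-{\rm Re}\,\omega(t)\le Ct^2$, this shows that
$|\log{\rm Re}\,\omega|/\psi$ is integrable.

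Now use $|y|=\pi^{-1}\int(1-\cos yt)\,\psi(t)^{-1}dt$, which holds for all
possible values $y$ of $S(k)$. With $a=(1-\mu)\sigma^2/(2\mu)$ it gives
$$R=\frac1\pi\int\frac{\log|1+a\psi\omega|}{\psi}\,dt
=\frac1\pi\int\frac{\log(1+a\psi)}{\psi}\,dt
+\frac1\pi\int\log\left|\frac{1+a\psi\omega}{1+a\psi}\right|\frac{dt}\psi .$$
Differentiation in $a$ shows that the first term on the right is
$\sqrt{1+4a}-1$ for integer steps and $\sqrt{4a}$ otherwise. The logarithm in
the second term lies between $\log{\rm Re}\,\omega$ and $0$. By dominated
convergence, that term tends to
$$m=\frac1\pi\int\frac{\log|\omega(t)|}{\psi(t)}\,dt<0 .$$
For integer steps we must add $\phi_\mu(0)$, which is $1-O(\sqrt\mu)$ by
(\ref{ruin}). This cancels the term $-1$. $\Box$

\medskip
Declare each positive integer a {\it sample time} with probability $\mu$,
independently of everything else. Let $s_1<s_2<\cdots$ be these times, and put
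$$M(\mu)=\#\{i:\ s_{i+1}\le n,\ \cZ\cap(s_i,s_{i+1}]\ne\emptyset\}.$$
Define $M(4\mu)$ from an independent sample of density $4\mu$. Put
$$L_n=\sum_{k=0}^{n-1}u(S(k)),\qquad
b_\mu=\sigma^{-2}\int(2\phi_\mu-4\phi_{4\mu})\,dx .$$
By Lemma \ref{defect}, as $\mu\to0$,
\begin{equation}\label{bmu}
b_\mu\to-2m/\sigma^2>0\ \mbox{ (walk case)},\qquad
b_\mu=O(\sqrt\mu)\ \mbox{ (Brownian case)}.
\end{equation}

\begin{lemma}\label{count}
We have $EL_n\le\sigma\sqrt n$, and $P(L_n\le\ell)\le C(\ell/\sqrt n)^{1/2}$ for
$\ell\ge1$. If $1/n\le\mu\le1/8$, then
$$E\big|2M(\mu)-M(4\mu)-\mu b_\mu L_n\big|\le C(\mu n)^{1/4}\log n .$$
\end{lemma}

\pf{Proof}
The process $|S(k)|-L_k$ is a martingale, which gives the first bound. Stop it at
the first $k$ with $L_{k+1}>\ell$, or at $n$ if that comes earlier. We obtain
$P(L_n\le\ell,\,|S(n)|>h)\le\ell/h$. By (\ref{llt}),
$P(|S(n)|\le h)\le Ch/\sqrt n$ for $h\ge1$. The choice $h=(\ell\sqrt n)^{1/2}$
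gives the second bound.

Replacing $s_{i+1}\le n$ by $s_i\le n$ changes $M(\mu)$ by at most one. Given the
past up to time $s_i$, the $i$-th event has probability $\phi_\mu(S(s_i))$. We
may therefore replace $M(\mu)$ by $\sum_{s_i\le n}\phi_\mu(S(s_i))$, and then by
$\mu\sum_{k=1}^n\phi_\mu(S(k))$. Each replacement makes an error that is a sum of
orthogonal terms. By (\ref{llt}) and (\ref{mom}), its second moment is at most
$$\mu\sum_{k=1}^nE\phi_\mu(S(k))\le C\sqrt{\mu n}.$$
The same holds for $4\mu$.

It remains to estimate $\mu\sum_{k=1}^nf(S(k))$, where
$f=2\phi_\mu-4\phi_{4\mu}-b_\mu u$. The function $f$ is bounded and has integral
zero. By (\ref{mom}), its Fourier transform is at most $C\mu^{-1}\min(|t|,1)$ in
absolute value. By (\ref{chi}), for $2\le l\le n$,
$$\Big|\sum_{k=2}^l\chi(t)^k\Big|\le C|\chi(t)|^2\min(n,1+t^{-2}),$$
and $|\chi|^2$ is integrable. Fourier inversion gives
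$$\sup_x\ \max_{l\le n}\Big|\sum_{k=1}^lEf(x+S(k))\Big|\le C\mu^{-1}\log n .$$
Expanding the square and using the Markov property, we conclude that
$$E\Big(\sum_{k=1}^nf(S(k))\Big)^2\le C\mu^{-1}\log n\sum_{k=1}^nE|f(S(k))|
\le C\mu^{-3/2}\sqrt n\,\log n .\quad\Box$$

\medskip
We next recover $M(\mu)$ from the labels. We need a symmetric matrix $\Gamma$ with
\begin{equation}\label{Gam}
\Gamma(j,j)=1,\qquad\sum_ip_i\,\Gamma(i,j)=0\qquad\mbox{for all }j .
\end{equation}
Divide the legs into three nonempty classes with total probabilities
$\pi_1,\pi_2,\pi_3$. Put $\Gamma=1$ within a class. Between classes $1$ and $2$
put
$$\Gamma=\frac{\pi_3^2-\pi_1^2-\pi_2^2}{2\pi_1\pi_2},$$
and define it analogously for the other two pairs. Then (\ref{Gam}) holds. With
$\widehat J$ as in Section 3, define
$$\Sigma(\mu)=\sum_{i:\,s_{i+1}\le n}
\Big(1-\Gamma\big(\widehat J(s_i),\widehat J(s_{i+1})\big)\Big).$$

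\begin{lemma}\label{labels}
Let $\Lambda$ be an integer with $2\le\Lambda\le1/\mu\le n$. Fix a depth $K$ and a
realization of the Poisson processes in which all $0$-blocks meeting $[0,n]$ have
length at most $\Lambda$. Then, with $C$ independent of these choices,
$$E|\Sigma(\mu)-M(\mu)|\le C\big((\mu n)^{1/4}+\mu^{3/2}\Lambda\sqrt n\big).$$
\end{lemma}

\pf{Proof}
For an index $i$, write $s=s_i$, $s'=s_{i+1}$, $r=s'-s$, and
$$I=[s-\Lambda,s+\Lambda],\qquad I'=[s'-\Lambda,s'+\Lambda],\qquad
I''=(s+\Lambda,s'-\Lambda).$$
Call the index {\it active} if its window $[s-\Lambda,s'+\Lambda]$ meets $\cZ$.
By Lemma \ref{facts}(i), an inactive index contributes zero to both $\Sigma(\mu)$
and $M(\mu)$.

Call the index {\it regular} if $s>4\Lambda$, $r>4\Lambda$, and $\cZ$ meets $I''$
but misses at least one of $I$ and $I'$. A regular index contributes one to
$M(\mu)$. If $\cZ$ misses $I$, then $\widehat J(s)$ is the label of an excursion
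that does not meet $I'$. Given $S$ and the sample times, it has law $(p_j)$ and
is independent of $\widehat J(s')$. The same holds with $I$ and $I'$
interchanged. By (\ref{Gam}), the contribution of a regular index to
$\Sigma(\mu)$ has conditional mean one.

We now count indices. Fix $s>4\Lambda$ and $r$. By (\ref{llt}), the law of the
path from time $s-\Lambda-1$ on is at most $Cs^{-1/2}$ times the measure $P^*$
obtained by starting it from $dx$. This measure is invariant under time shifts,
and time reversal only replaces $\xi$ by $-\xi$. If $\cZ$ meets an interval
$[t,t']$ with integer endpoints, then $|S|$ on $[t-1,t']$ is at most the
oscillation of $S$ there. This oscillation has second moment $O(t'-t+1)$. Hence
$$P^*(\mbox{active})\le C\sqrt{r+\Lambda}.$$
Let $r>4\Lambda$, and let $D$ and $D'$ be the oscillations belonging to $I$ and
$I'$. Applying (\ref{llt}) to the increment between the two intervals gives
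$$P^*(\cZ\mbox{ meets }I\mbox{ and }I')\le Cr^{-1/2}E(1+D)\,E(1+D').$$
By (\ref{ruin}),
$$P^*(\cZ\mbox{ meets }I\mbox{ and misses }I'')\le Cr^{-1/2}E(1+D)^2 ,$$
and by time reversal the same bound holds with $I'$ and $D'$. Therefore
$$P^*(\mbox{active but not regular})\le C\Lambda r^{-1/2}.$$
For $r\le4\Lambda$ this follows from the bound on $P^*(\mbox{active})$. Each $s$
is a sample time with probability $\mu$, and the following gap has the law of
$G$. We have $EG^{1/2}\le\mu^{-1/2}$ and $EG^{-1/2}\le C\mu^{1/2}$. The expected
number of sample times up to $4\Lambda$ is at most $4$. Summing over $s\le n$, we
obtain
\begin{gather*}
E\,\#\{\mbox{active indices}\}\le C\sqrt{\mu n},\\
E\,\#\{\mbox{active indices that are not regular}\}
\le C(1+\mu^{3/2}\Lambda\sqrt n).
\end{gather*}

It remains to bound the conditional variance of $\Sigma(\mu)$ given $S$ and the
sample times. Its terms are bounded, and two terms are conditionally independent
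unless their windows meet a common excursion. Let $i<i'$ be active indices whose
windows do so. Then either $s_{i'}\le s_{i+1}+2\Lambda$, or the window of $i'$
contains the first point of $\cZ$ after $s_{i+1}+\Lambda$. Given $S$ and
$s_1,\ldots,s_{i+1}$, the expected number of such $i'$ is at most
$C(1+\mu\Lambda)\le C$. The conditional variance therefore has mean at most
$C\sqrt{\mu n}$, and the lemma follows. $\Box$

\pf{Proof of Theorem \ref{main}}
Let $\bs$ and $\bb$ be coupled in any way. After enlarging the probability space
we may assume that it carries $S$, $W$ and all the labels. Choose $\ep>0$ so
small that
\begin{equation}\label{eps}
\alpha(1+\gamma)-\gamma/12+3\gamma\ep<-4\ep .
\end{equation}
For large $n$ put
$$\mu=n^{-1/3+5\ep},\qquad\Lambda=[n^{1/6-6\ep}],\qquad
\theta=\Lambda^{-1/2}\log n .$$
Let $K$ be the largest depth with $\delta_K\ge n^\alpha/\sigma+\log n$. It exists
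for large $n$, and $\delta=\delta_K\le Cn^\alpha$. Use the same Poisson processes
and the same sample times for both spiders, independently of the coupling. Let
$X^{\rm walk}$ and $X^{\rm Br}$ be the values of $2\Sigma(\mu)-\Sigma(4\mu)$ in
the two cases.

Let $\Omega$ be the event that all $0$-blocks meeting $[0,n]$ have length at most
$\Lambda$. Since $\lambda_0\Lambda=(\log n)^2/2$, we have $P(\Omega^c)\le C/n$.
The error terms in Lemmas \ref{count} and \ref{labels} are $O(n^{1/6+2\ep})$. By
(\ref{bmu}), so is $\mu|b_\mu|EL_n$ in the Brownian case. In the walk case,
(\ref{bmu}) and Lemma \ref{count} with $\ell=n^{1/2-\ep}$ show that
$\mu b_\mu L_n\ge n^{1/6+4\ep}/C$, except with probability $Cn^{-\ep/2}$. By
Markov's inequality,
\begin{equation}\label{gap}
|X^{\rm Br}|\le n^{1/6+3\ep}\qquad\mbox{and}\qquad
X^{\rm walk}\ge n^{1/6+4\ep}/C,
\end{equation}
except with probability $Cn^{-\ep/2}$.

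Now consider the $0$-blocks that are unstable for the path $\bb$. Each point of
$\Pi_0$ starts a fresh block, and $\bb(t)$ has density at most $t^{-1/2}$. By
Theorem \ref{stable}, the expected number of unstable blocks starting in $[0,n]$
is at most
$$1+C\lambda_0\sqrt n\,\delta(\theta\delta)^\gamma .$$
On $\Omega$ each of them contains at most $\Lambda+1$ integers. Let $Y$ be the
number of sample times up to $n$, from either sample, that lie in unstable
blocks. By (\ref{eps}),
$$E[Y;\Omega]\le C\mu\Lambda+C\mu\sqrt n\,(\log n)^2\,\delta^{1+\gamma}\theta^\gamma
\le Cn^{1/6+2\ep}.$$
Hence $Y\le n^{1/6+3\ep}$, except with probability $Cn^{-\ep}$. Also, except with
probability $C/n$, the Brownian spider moves by at most $\log n$ in each unit
time interval up to time $2n$.

Suppose that all these likely events occur, and that $\Delta_{2n}\le n^\alpha$.
Then $|\bs_{[t]}/\sigma-\bb(t)|\le\delta$ for all $t\le2n$. So the two label
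functions $J$ agree at every $t\le 2n$ with $|\bb(t)|>\delta$. By Lemma
\ref{facts}(iii), the two functions $\widehat J$ agree on every stable $0$-block
that meets $[0,n]$. Consequently
$$|X^{\rm walk}-X^{\rm Br}|\le CY\le Cn^{1/6+3\ep},$$
which contradicts (\ref{gap}) for large $n$. We have proved that
$$P(\Delta_{2n}\le n^\alpha)\le Cn^{-\ep/2}$$
for every $\alpha<\gamma/(12(1+\gamma))$.

Since $\Delta_n$ is nondecreasing, the first assertion of the theorem follows by
applying this bound with a slightly larger $\alpha$. The second follows in the
same way, using the Borel--Cantelli lemma along $n=2^j$. $\Box$

\bigskip\noindent
{\bf Remark.} The assumption $N\ge3$ enters through (\ref{key}) and (\ref{Gam}).
For two legs the ratio in (\ref{key}) equals one, and Theorem \ref{borell} shows
that Theorem \ref{iso}(i) is false for two equally likely legs. For nearest
neighbour steps $\omega\equiv1$ and $m=0$, so Theorem \ref{main} makes no claim
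about them.

We have not determined the optimal exponents, and this leaves two questions.

\medskip\noindent
{\bf Question 1:} {\it For steps that satisfy {\rm (A)} and have an exponential
moment, what is the infimum of those $\alpha$ for which couplings with
$P(\Delta_n>n^\alpha)\to0$ exist? By Theorems {\rm 2.3} and {\rm 2.4} it lies
between $\gamma/(12(1+\gamma))$ and $1/4$.}

\medskip\noindent
{\bf Question 2:} {\it What is the best exponent in Theorem {\rm\ref{iso}(i)} for
three equally likely legs?}

\end{document}
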